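\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esvect}
\usepackage[hidelinks]{hyperref}

\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\ostr}[1]{\vv{\mathbf{#1}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\gen}[1]{\langle\mathbf{#1}\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Emb}{Emb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{example}{Example}

\begin{document}

\title{A short proof of the Ramsey property for free amalgamation classes with set-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evans, Hubi\v cka and Ne\v set\v ril proved that the linear orderings of the members of a free amalgamation class of finite structures with relations and set-valued functions form a Ramsey class. We give a short proof which assumes only the theorems of Ramsey and of Hales and Jewett. The Ne\v set\v ril--R\"odl Theorem and the Ramsey theorem for finite models, on which the original proof rests, become special cases. The construction never leaves the given class, so it needs neither an encoding of functions by relations nor an analysis of irreducible substructures.
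\end{abstract}

\section{Introduction}

This paper concerns the Ramsey property of free amalgamation classes whose language may contain set-valued functions. Such classes include $K_n$-free graphs, partial Steiner systems, and digraphs of bounded out-degree with successor-closed embeddings~\cite{EHN}. Through the correspondence of Kechris, Pestov and Todor\v cevi\'c~\cite{KPT}, their Ramsey property supplies many extremely amenable groups.

We work in the setting of~\cite{EHN}. A \emph{language} $L$ is a set of relation and function symbols, each with a positive arity (for arity zero see Section~\ref{sec:remarks}). An \emph{$L$-structure} $\str A$ has a vertex set $A$, a relation $R_{\str A}\subseteq A^n$ for each $n$-ary relation symbol $R$, and a map $F_{\str A}$ from $A^n$ to the subsets of $A$ for each $n$-ary function symbol $F$. All structures are finite, and the empty structure is allowed. A set $D\subseteq A$ is \emph{closed} if $F_{\str A}(\bar x)\subseteq D$ for every $F$ and every tuple $\bar x$ from $D$. The \emph{substructures} of $\str A$ are its restrictions to closed sets.

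\subsection{Ramsey classes}

A class $\mathcal C$ is a \emph{Ramsey class} if for all $\str A,\str B\in\mathcal C$ and $k\geq1$ some $\str C\in\mathcal C$ has the following property: whenever the substructures of $\str C$ isomorphic to $\str A$ are coloured with $k$ colours, there is a substructure isomorphic to $\str B$ in which they all have the same colour. For a class $\K$, let $\vv{\K}$ consist of the members of $\K$ equipped with arbitrary linear orders of their vertices.

Ne\v set\v ril and R\"odl~\cite{NR77} showed that $\vv{\K}$ is Ramsey for every free amalgamation class $\K$ of relational structures. The unrestricted case, where $\K$ contains all relational structures in the language, is also due to Abramson and Harrington~\cite{AH}. Hubi\v cka and Ne\v set\v ril~\cite{HN} extended that case to languages with functions; this is their Ramsey theorem for finite models. Our subject is the common generalisation.

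\begin{thm}[Evans--Hubi\v cka--Ne\v set\v ril {\cite[Theorem 1.3]{EHN}}]\label{thm:main}
If $\K$ is a free amalgamation class of structures with relations and set-valued functions, then $\vv{\K}$ is a Ramsey class.
\end{thm}

Counting the results it quotes, the proof in~\cite{EHN} has three stages.
\begin{enumerate}
\item A partite construction proves the unrestricted relational theorem~\cite{NR89}.
\item Functions are encoded as relations, and two nested partite constructions turn a relational Ramsey structure into one with the correct closures~\cite{HN}.
\item A fourth partite construction controls the irreducible substructures and so brings the result into $\K$~\cite{EHN}.
\end{enumerate}
The most compact treatment known to us is the appendix of the survey by Hubi\v cka and Kone\v cn\'y~\cite{HK}. It also starts from the relational theorem and reaches functions through a relational encoding.

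We show that the first and third stages, as well as the encoding, can be omitted. Two observations make this possible. The first is that the Hales--Jewett cube can index the parts of a partite construction even when it carries no structure at all. It is enough that a line meets a word in a common substructure, and this holds with no homomorphism from $\str B$ to $\str A$ (Lemma~\ref{lem:lines}). Such homomorphisms are what the preliminary structural Ramsey theorems provide, so we can start from Ramsey's theorem instead. The second is that partite products distribute over free amalgams (see the proof of Lemma~\ref{lem:tame}). Every structure we build is therefore in $\K$ from the outset. What remains of the partite construction is one short lemma, which we apply twice.

The pattern of these two applications is not new. Bhat, Ne\v set\v ril, Reiher and R\"odl~\cite{BNRR} obtain a stronger partite lemma for Steiner systems by running a partite construction over a Hales--Jewett cube, and a similar nesting is used in~\cite{HN}. Closest to our argument is the construction $\Omega^{(2)}$ of Reiher and R\"odl~\cite[\S3.4]{RR}, which combines this nesting with Ramsey's theorem for edge colourings of uniform hypergraphs. Our contribution is to show, by the two observations above, that this pattern alone proves Theorem~\ref{thm:main}.

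\subsection{Background and notation}

A map $f\colon A\to B$ is a \emph{homomorphism} from $\str A$ to $\str B$ if $\bar x\in R_{\str A}$ implies $f(\bar x)\in R_{\str B}$, and $f(F_{\str A}(\bar x))\subseteq F_{\str B}(f(\bar x))$, for all $R$, $F$ and $\bar x$. It is an \emph{embedding} if it is injective, the implications are equivalences and the inclusions are equalities. Intersections of closed sets are closed, and so are their images and preimages under embeddings.

A structure $\str C$ is the \emph{free amalgam} of its substructures $\str C_1$ and $\str C_2$ (over their intersection) if $C=C_1\cup C_2$ and every tuple which is in a relation, or has a non-empty function value, lies within $C_1$ or within $C_2$. A \emph{free amalgamation class} is a class closed under isomorphisms, substructures and free amalgams. In particular it is closed under disjoint unions.

The number $k$ of colours is fixed from now on. We write composition of maps as juxtaposition, also for sets of maps, so that $hE=\{he:e\in E\}$. Let $\Emb(\str A,\str B)$ be the set of embeddings of $\str A$ into $\str B$. The arrow $\str C\longrightarrow(\str B)^{\str A}_k$ means that for every $k$-colouring of $\Emb(\str A,\str C)$ there is $h\in\Emb(\str B,\str C)$ such that $h\Emb(\str A,\str B)$ is monochromatic. We call $\str A\in\K$ a \emph{Ramsey object} of $\K$ if for each $\str B\in\K$ there is such a $\str C$ in $\K$.

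We use two classical results.
\begin{itemize}
\item \emph{Ramsey's theorem}~\cite{Ramsey}. For all $a,b$ there is $n$ such that every $k$-colouring of the $a$-element subsets of $\{1,\dots,n\}$ is constant on the $a$-element subsets of some $b$-element set.
\item \emph{The Hales--Jewett Theorem}~\cite{HJ}. For every finite alphabet $E\neq\emptyset$ there is $N$ such that every $k$-colouring of $E^N$ has a monochromatic combinatorial line. Here a \emph{combinatorial line} is given by a word over $E\cup\{*\}$ containing~$*$, and consists of the $|E|$ words obtained by replacing every $*$ by one and the same letter.
\end{itemize}

\section{Free amalgamation implies the Ramsey property}

Let $X$ be a finite set. An \emph{$X$-partite structure} is a structure $\str P$ together with an arbitrary map $\pi\colon P\to X$, its \emph{projection}. The fibres of $\pi$ are the \emph{parts}. We regard the parts as new unary relations. Thus embeddings of $X$-partite structures preserve parts, and if $\K$ is a free amalgamation class, then so is the class $\K_X$ of all its members with all projections to $X$. We write $\str B_f$ for the structure $\str B$ with projection $f\colon B\to X$.

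\begin{defn}[Template]
Let $E\subseteq\Emb(\str A,\str B)$. A set $\T$ of maps from $B$ to a finite set $X$ is a \emph{template} for $E$ if for every $k$-colouring of $\T E$ there is $f\in\T$ such that $fE$ is monochromatic.
\end{defn}

The set $X$ carries no structure. The first lemma is the partite construction of Ne\v set\v ril and R\"odl~\cite{NR89} in abstract form (for a categorical version see~\cite{Junge}).

\begin{lem}[Partite construction]\label{lem:pc}
Let $\T$ be a template for $E\subseteq\Emb(\str A,\str B)$ with values in $X$. Let $\M$ be a free amalgamation class of $X$-partite structures such that
\begin{enumerate}
\item[(a)] $\str B_f\in\M$ for every $f\in\T$, and
\item[(b)] $\str A_g$ is a Ramsey object of $\M$ for every $g\in\T E$.
\end{enumerate}
Then there is $\str C_\pi\in\M$ such that for every $k$-colouring of $\Emb(\str A,\str C)$ there are $f\in\T$ and an embedding $h\colon\str B_f\to\str C_\pi$ with $hE$ monochromatic.
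\end{lem}

\begin{proof}
List $\T E$ as $g_1,\dots,g_s$. Let $\str P_0\in\M$ be the disjoint union of the $\str B_f$, $f\in\T$. Choose $\str P_1,\dots,\str P_s\in\M$ with
\[
\str P_i\longrightarrow(\str P_{i-1})^{\str A_{g_i}}_k ,
\]
and put $\str C_\pi=\str P_s$. Given a colouring, apply these arrows for $i=s,\dots,1$ and compose the embeddings they provide. This gives an embedding $h\colon\str P_0\to\str P_s$ such that each set $h\Emb(\str A_{g_i},\str P_0)$ has a single colour $c(g_i)$. Choose $f\in\T$ such that $c$ is constant on $fE$. Every $e\in E$ embeds $\str A_{fe}$ into $\str B_f$, so the restriction of $h$ to $\str B_f$ is as required.
\end{proof}

The Hales--Jewett Theorem yields a template whenever a non-empty set $E\subseteq\Emb(\str A,\str B)$ has a \emph{common left inverse}, that is, a map of sets $\rho\colon B\to A$ with $\rho e=\id_A$ for all $e\in E$. Call a map
\[
\ell=(\ell_1,\dots,\ell_N)\colon B\to B^N
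\]
a \emph{line} if each $\ell_i$ belongs to $\{\id_B\}\cup E\rho$ and at least one $\ell_i$ is $\id_B$. View a word $g\in E^N$ as an injective map $A\to B^N$. Since $e'\rho e=e'$ for $e,e'\in E$, we have $\ell E\subseteq E^N$, and every combinatorial line is of the form $\ell E$. Hence
\begin{equation}\label{eq:HJ}
\text{for a suitable $N$, the lines form a template for $E$.}
\end{equation}

\begin{example}
There may be no structure on $B^N$ which makes all lines embeddings. Take three unary relations and a binary function $F$. Let $\str A$ have three vertices, one in each relation, and only empty function values. Let $\str B$ have six vertices, relations $\{u,u'\}$, $\{v,v'\}$, $\{w,w'\}$, and the single non-empty value $F_{\str B}(u,v)=\{w\}$. Let $\rho$ preserve the three relations, and let $e,e'$ be the embeddings onto $\{u',v',w\}$ and $\{u',v',w'\}$. The lines $(\id_B,e\rho)$ and $(\id_B,e'\rho)$ agree at $u$ and $v$ but not at $w$.
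\end{example}

Although two lines can conflict, a line never conflicts with a word. (Compare clause (ii) of the preliminary partite lemma in~\cite{BNRR}, where $\rho$ is assumed to be a homomorphism of Steiner systems.)

\begin{lem}\label{lem:lines}
Let $E\subseteq\Emb(\str A,\str B)$ have a common left inverse $\rho$, let $\ell$ be a line and let $g\in E^N$. Then $D=\ell^{-1}(g(A))$ is closed in $\str B$, and the substructure of $\str B_\ell$ on $D$ embeds into $\str A_g$.
\end{lem}

\begin{proof}
Choose $j$ with $\ell_j=\id_B$ and let $e$ be the $j$-th letter of $g$. If $\ell(v)=g(x)$, then the $j$-th coordinate gives $v=e(x)$. Hence $D=e(Z)$, where
\[
Z=\{x\in A:\ell e(x)=g(x)\}.
\]
Both $\ell e$ and $g$ are words in $E^N$, so $Z$ is an intersection of sets of the form $\{x:e'(x)=e''(x)\}$ with $e',e''\in E$. Applying $\rho$ shows that $e'(x)=e''(y)$ forces $x=y$. Such a set is therefore the preimage of $e''(A)$ under $e'$, and is closed. So $Z$ and $D$ are closed. Since $\ell e=g$ on $Z$, the map $e$ is an isomorphism between the substructures of $\str A_g$ on $Z$ and of $\str B_\ell$ on $D$.
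\end{proof}

We now weaken this conclusion to a property which survives amalgamation.

\begin{defn}[Tame structure]
Let $\str A$ be an $X$-partite structure with injective projection, by means of which we identify $A$ with a subset of $X$. Let $\gen A$ be the smallest free amalgamation class of $X$-partite structures containing $\str A$. An $X$-partite structure $\str P$ is \emph{tame over $\str A$} if $W=\pi^{-1}(A)$ is closed in $\str P$ and the substructure $\str W$ on this set belongs to $\gen A$.
\end{defn}

The structures tame over $\str A$ form a free amalgamation class. Indeed, passing to a substructure of $\str P$ replaces $\str W$ by one of its substructures. If $\str P$ is the free amalgam of tame structures $\str P_1$ and $\str P_2$, then every tuple from $W$ which is in a relation or has a non-empty function value lies in one of the closed sets $W_i=W\cap P_i$. So $W$ is closed and $\str W$ is the free amalgam of $\str W_1$ and $\str W_2$.

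The next proof uses the standard power of a partite structure, as in~\cite{NR89,HN,EHN}. It differs from those proofs in how the power is shown to lie in the class.

\begin{lem}[Partite Lemma for tame structures]\label{lem:tame}
Let $\M$ be a free amalgamation class of $X$-partite structures, and let $\str A\in\M$ have injective projection. If all members of $\M$ are tame over $\str A$, then $\str A$ is a Ramsey object of $\M$.
\end{lem}

\begin{proof}
Every $\str U\in\gen A$ has the following property, because it holds for $\str A$ and passes to substructures and free amalgams:
\begin{equation}\label{eq:proj}
\text{$\pi\colon\str U\to\str A$ is a homomorphism, injective on every set $F_{\str U}(\bar u)$.}
\end{equation}

Define the \emph{product} $\str U\times\str V$ of two $X$-partite structures as follows. Its vertices are the pairs $(u,v)$ with $\pi(u)=\pi(v)$, and this common value is the projection of the pair. A tuple is in a relation if both its coordinate tuples $\bar u$ and $\bar v$ are. Its value under $F$ consists of those vertices of the product which lie in $F_{\str U}(\bar u)\times F_{\str V}(\bar v)$.

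We claim that $\gen A$ is closed under products. Fix $\str U\in\gen A$. If $\str V'$ is a substructure of $\str V$, then $\str U\times\str V'$ is a substructure of $\str U\times\str V$. If $\str V$ is the free amalgam of $\str V_1$ and $\str V_2$, then $\str U\times\str V$ is the free amalgam of $\str U\times\str V_1$ and $\str U\times\str V_2$. Both facts are seen by looking at second coordinates. Thus the structures $\str V$ with $\str U\times\str V\in\gen A$ form a free amalgamation class. This class contains $\str A$, since $\str U\times\str A\cong\str U$ by~\eqref{eq:proj}. The claim follows.

Now let $\str P\in\M$, and let $\str W\in\gen A$ be its substructure on $\pi^{-1}(A)$. Put $E=\Emb(\str A,\str W)=\Emb(\str A,\str P)$; we may assume $E\neq\emptyset$. The projection $\pi\colon W\to A$ is a common left inverse of $E$. Take $N$ as in~\eqref{eq:HJ} and let $\str Q$ be the product of $N$ copies of $\str W$. By the claim, $\str Q\in\gen A\subseteq\M$.

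Every line $\ell$ is an embedding of $\str W$ into $\str Q$. Its coordinates are part-preserving homomorphisms by~\eqref{eq:proj}, so $\ell$ is a homomorphism into $\str Q$. Some coordinate $\ell_j$ is the identity, so $\ell$ is injective and reflects relations. Finally let $q\in F_{\str Q}(\ell(\bar w))$. Its $j$-th coordinate $q_j$ lies in $F_{\str W}(\bar w)$, so $\ell(q_j)$ is also in $F_{\str Q}(\ell(\bar w))$. As $q$ and $\ell(q_j)$ are in the same part, \eqref{eq:proj} for $\str Q$ gives $q=\ell(q_j)$.

For each line $\ell$ in turn, attach a new copy of $\str P$ by free amalgamation, identifying its substructure $\str W$ with $\ell(\str W)\subseteq\str Q$ along $\ell$. The result is a structure $\str C\in\M$ such that every line extends to an embedding $\str P\to\str C$. Since the lines form a template for $E$, we have $\str C\longrightarrow(\str P)^{\str A}_k$.
\end{proof}

The first application of Lemma~\ref{lem:pc} removes the assumption of tameness.

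\begin{prop}\label{prop:partite}
Let $\K$ be a free amalgamation class in any language, and let $\str A,\str B\in\K$. If $\Emb(\str A,\str B)$ has a common left inverse, then $\str C\longrightarrow(\str B)^{\str A}_k$ for some $\str C\in\K$.
\end{prop}

\begin{proof}
We may assume that $E=\Emb(\str A,\str B)$ is non-empty. Let $\T$ be the template of lines given by~\eqref{eq:HJ}, with $X=B^N$. Let $\M$ consist of the members of $\K_X$ which are tame over $\str A_g$ for every $g\in\T E$. This is an intersection of free amalgamation classes, so it is one itself. By Lemma~\ref{lem:lines} it contains $\str B_\ell$ for every $\ell\in\T$. It therefore also contains $\str A_g$ for every $g=\ell e\in\T E$, and $\str A_g$ is a Ramsey object of $\M$ by Lemma~\ref{lem:tame}. Apply Lemma~\ref{lem:pc} and forget the projection.
\end{proof}

The second application deals with the order.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
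Let $\ostr A,\ostr B\in\vv{\K}$ be orderings of $\str A,\str B\in\K$, and let $E$ be the set of increasing embeddings of $\str A$ into $\str B$. If $A$ or $E$ is empty, then $\ostr B$ itself has the required property. Otherwise Ramsey's theorem gives a set $X=\{1,\dots,n\}$ such that the strictly increasing maps $B\to X$ form a template $\T$ for $E$.

Let $g\in\T E$ and $\str P\in\K_X$. Since $g$ is injective, we can define $\rho\colon P\to A$ by sending the part indexed by $g(x)$ to $x$ for each $x\in A$, and the remaining vertices anywhere. This is a common left inverse of $\Emb(\str A_g,\str P)$. Proposition~\ref{prop:partite}, applied to the class $\K_X$, shows that $\str A_g$ is a Ramsey object of $\K_X$.

Hence Lemma~\ref{lem:pc} applies with $\M=\K_X$ and gives a structure $\str C_\pi$. Order its vertices so that $\pi$ is non-decreasing, obtaining $\ostr C\in\vv{\K}$. Given a $k$-colouring of the copies of $\ostr A$ in $\ostr C$, give each increasing embedding $\str A\to\str C$ the colour of its image, and colour the other embeddings arbitrarily. We obtain $f\in\T$ and an embedding $h\colon\str B_f\to\str C_\pi$ with $hE$ monochromatic. As $\pi h=f$ is strictly increasing, so is $h$. Thus $h(B)$ carries a copy of $\ostr B$. The copies of $\ostr A$ inside it are the images of the maps in $hE$, so they all have the same colour.
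\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\paragraph{1.} Symbols of arity zero, in particular constants, can be allowed. Positivity of the arities was used only to form the disjoint union in Lemma~\ref{lem:pc}. Let $O$ be the smallest closed subset of $\str B$. If all maps in the template agree on $O$, we can amalgamate the structures $\str B_f$ freely over $O$ instead. Lines do agree on $O$, because $O\subseteq e(A)$ and $e\rho$ fixes $e(A)$ pointwise. In the proof of Theorem~\ref{thm:main}, use the maps $v\mapsto(i(v),f(v))$ into lexicographically ordered pairs. Here $i(v)$ is the number of vertices of $O$ not exceeding $v$, and $f$ is zero on $O$ and maps $B\setminus O$ strictly increasingly into $\{1,\dots,n\}$. Since $ie$ is the same map for all $e\in E$, Ramsey's theorem again gives a template.

\paragraph{2.} For relational languages Theorem~\ref{thm:main} is the Ne\v set\v ril--R\"odl Theorem, and for the class of all $L$-structures it is the Ramsey theorem for finite models. The argument above thus proves both. We claim no improvement in the size of the Ramsey structures, which still comes from a nested iteration of Hales--Jewett numbers.

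\end{document}
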